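# A short proof of consistency of maximum likelihood in hidden Markov models with trends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehéricy and Touron proved that the maximum likelihood estimator in a hidden Markov model (HMM) with state-dependent polynomial trends is strongly consistent, with the trends converging uniformly on $[0,n]$. We give a short, self-contained proof under weaker hypotheses. Rounding reduces the whole non-compact model to polynomially many likelihoods. Each wrong one has exponentially small Hellinger affinity with the truth, and a union bound finishes the proof.

## 1. Introduction

### 1.1 The model

Fix integers $K\ge1$ and $d\ge0$ and a set $\Gamma$ of probability densities on $\mathbb R$. Write $[k]=\{1,\dots,k\}$. Let $\Theta$ be the set of all $\theta=(k,\pi,Q,\gamma,T)$, where $k\le K$, $\pi$ is a probability row vector on $[k]$, $Q$ is a $k\times k$ stochastic matrix, $\gamma\in\Gamma^k$, and $T_1,\dots,T_k$ are real polynomials of degree at most $d$.

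The true parameter $\theta^*=(K,\pi^*,Q^*,\gamma^*,T^*)\in\Theta$ has $K$ states. We observe
$$Y_t=T^*_{X_t}(t)+Z_t^{X_t},\qquad t\ge1.$$
Here $(X_t)$ is a Markov chain with initial law $\pi^*$ and transition matrix $Q^*$. The variables $Z_t^x$ have densities $\gamma_x^*$ and are independent of each other and of the chain. The likelihood is
$$L_n(\theta)=\pi\prod_{t=1}^n\Big[\operatorname{diag}\big(\gamma_x(Y_t-T_x(t))\big)_{x\in[k]}\,Q\Big]\mathbf 1,$$
where $\mathbf 1$ is the column of ones and matrix products run from left to right.

For $I\subset\mathbb R$, measure the error of $\theta$ on $I$ by
$$\Delta_I(\theta)=\min_\tau\max_{x,x'}\max\Big\{|Q(\tau x,\tau x')-Q^*(x,x')|,\ \|\gamma_{\tau x}-\gamma^*_x\|_\infty,\ \sup_I|T_{\tau x}-T^*_x|\Big\}$$
if $k=K$, where $\tau$ runs over the permutations of $[K]$. Put $\Delta_I(\theta)=\infty$ if $k<K$.

### 1.2 Previous results

Put $Z^{\max}=\max_x|Z_1^x|$. The following is the main theorem of [LT].

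**Theorem A (Lehéricy–Touron).** *Suppose that $\Gamma$ is compact for pointwise convergence and that the following hold for all $\gamma\in\Gamma$.*

- *(Aerg) The model is restricted to transition matrices with entries at least $\sigma_->0$, and it contains $\theta^*$.*
- *(Amin), (Amax) $0<m(|z|)\le\gamma(z)\le g(|z|)$, where $m,g:\mathbb R_+\to\mathbb R_+$ are nonincreasing and $g\to0$ at infinity.*
- *(Aint) $\mathbb E|\log m(M+Z^{\max})|<\infty$ for all $M>0$.*
- *(Acentering) $0$ is a median of $\gamma$.*
- *(Areg) $|\log\gamma(z+\eta)-\log\gamma(z)|\le\Lambda(|z|)\,\omega(|\eta|)$, where $\omega$ is a modulus of continuity, $\Lambda:\mathbb R_+\to\mathbb R_+$ is nondecreasing, and $\mathbb E\Lambda(M+Z^{\max})<\infty$ for all $M>0$.*
- *(Aid) $Q^*$ is invertible, and for some $t$ the densities $\gamma^*_x(\cdot-T^*_x(t))$ are pairwise distinct.*

*Then almost surely, after relabelling its states, the maximum likelihood estimator satisfies $\hat Q_n\to Q^*$, $\hat\gamma_{n,x}\to\gamma_x^*$ pointwise, and $\sup_{[0,n]}|\hat T_{n,x}-T_x^*|\to0$ for all $x$.*

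To my knowledge, the proof in [LT] is the only one so far. It fills four appendices and has four stages:

1. Revealing which group of parallel trends produced each observation changes the log-likelihood by $o(n)$.
2. The estimated trends lie in tubes of bounded width around the true ones.
3. Within those tubes, the normalised log-likelihood converges uniformly to an integral of limiting log-likelihoods of homogeneous HMMs.
4. This integral is maximised only at the true parameter.

It uses exponential forgetting of the filter, the generalised Shannon–McMillan–Breiman theorem, the uniform convergence theorem of [DMR], and a Hoeffding inequality for Markov chains.

For homogeneous HMMs, consistency was proved by Leroux [Le] and, in great generality, by Douc, Moulines, Olsson and van Handel [DMOH]. Periodic models are treated in [To] and vanishing inhomogeneous noise in [DMRu]. These results do not cover diverging trends.

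### 1.3 What is new

We need only the following hypotheses. Here $C_0(\mathbb R)$ is the space of continuous functions vanishing at infinity, with the supremum norm.

- **(H1)** $\Gamma$ is a compact subset of $C_0(\mathbb R)$. If $\gamma,\gamma'\in\Gamma$ and $\gamma'=\gamma(\cdot-a)$, then $a=0$.
- **(H2)** $\mathbb E\log(1+Z^{\max})<\infty$.
- **(H3)** $Q^*$ is invertible with positive entries, and the pairs $(\gamma_x^*,T_x^*)$ are pairwise distinct.

**Theorem 1.** *Assume (H1)–(H3). For every $\varepsilon>0$ there is $c>0$ such that almost surely, for all large $n$,*
$$L_n(\theta)\le e^{-cn}L_n(\theta^*)\qquad\text{for every }\theta\in\Theta\text{ with }\Delta_{[0,n]}(\theta)>\varepsilon.$$

Since $L_n(\theta^*)>0$ almost surely, it follows that $\Delta_{[0,n]}(\hat\theta_n)\to0$ almost surely whenever $L_n(\hat\theta_n)\ge e^{-o(n)}L_n(\theta^*)$. This includes maximisers of $L_n$ over any submodel containing $\theta^*$.

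Section 4 checks that the hypotheses of Theorem A imply (H1)–(H3). Theorem 1 is strictly more general, because the densities may vanish and the candidate transition matrices are unrestricted. The simulations in [LT] use unrestricted transition matrices, which Theorem A does not allow.

The main contribution is the proof. Stage 1 above is replaced by dropping nonnegative terms from a sum. Stages 2 and 3 disappear: we neither localise the estimator nor compute any limit of the log-likelihood. Stage 4 is replaced by a statement about $2K-1$ consecutive observations. No result on HMMs is quoted. The probabilistic tools are Markov's inequality, the Borel–Cantelli lemma and the strong law for i.i.d. variables.

**Credit for ideas.** Grouping parallel trends and using Lagrange interpolation come from [LT]. Adding the zero density at infinity is the compactification device of Wald [Wa], used for HMMs in [Le]. Bounding likelihood ratios through Hellinger affinities and finite covers is classical; see [LC, WS]. The observation that exponential separation can replace a limiting contrast function for HMMs is due to [DMOH].

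## 2. Two elementary lemmas

The first lemma is a version of the identifiability theorem of Alexandrovich, Holzmann and Leister [AHL], whose proof uses Kruskal's theorem. We give a direct rank argument, of a kind that goes back to Gilbert [Gi].

**Lemma 2.** *Consider two homogeneous HMMs on the same observation space, each given by its initial law, transition matrix and emission laws: $(\nu,Q^*,F^*)$ with $K$ states, and $(\mu,Q,F)$ with $k\le K$ states. Suppose that $\nu$ and $Q^*$ have positive entries, $Q^*$ is invertible, and the $F_x^*$ are pairwise distinct. If the first $2K-1$ observations have the same law in both models, then $k=K$ and, after relabelling, $Q=Q^*$ and $F=F^*$.*

*Proof.* For a bounded measurable function $\phi$, let $D_\phi=\operatorname{diag}(\int\phi\,dF_x)_x$. For a word $w=(\phi_1,\dots,\phi_j)$, let $P_w=D_{\phi_1}Q\cdots D_{\phi_j}Q$. Define $D^*_\phi$ and $P_w^*$ likewise. The hypothesis gives
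$$\mu P_w\mathbf 1=\nu P_w^*\mathbf 1\qquad\text{for }|w|\le 2K-1.\tag{1}$$

For a subspace $W\subset\mathbb R^K$ of rows or columns, let $W^+$ be the sum of its images under all the $D^*_\phi$. Taking $\phi=1$ shows that $W^+\supset W$.

We claim that if $W$ contains a positive vector and $W^+=W$, then $W=\mathbb R^K$. Fix $x$. For each $y\ne x$, choose $\phi$ with $\int\phi\,dF^*_x=1$ and $\int\phi\,dF_y^*=0$. The product of these $D^*_\phi$ is the projection on coordinate $x$, so $W$ contains the $x$th basis vector. This proves the claim.

Let $G_j=\operatorname{span}\{\nu P^*_w:|w|=j\}$ and $R_j=\operatorname{span}\{P^*_w\mathbf 1:|w|=j\}$. Then
$$G_{j+1}=G_j^+Q^*,\qquad R_{j+1}=(Q^*R_j)^+.$$
The spaces $G_j$ and $Q^*R_j$ contain the positive vectors $\nu(Q^*)^j$ and $\mathbf 1$ respectively. Since $Q^*$ is invertible, both dimensions increase strictly until they reach $K$. Hence $G_{K-1}=R_{K-1}=\mathbb R^K$.

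We can therefore form an invertible matrix $A^*$ with rows of the form $\nu P_w^*$, and an invertible matrix $B^*$ with columns of the form $P_w^*\mathbf 1$, using words of length $K-1$. Form the $K\times k$ matrix $A$ and the $k\times K$ matrix $B$ from the same words in the other model. By (1),
$$AB=A^*B^*,\qquad A\mathbf 1=A^*\mathbf 1,\qquad AD_\phi QB=A^*D_\phi^*Q^*B^*.$$
Thus $k=K$, and $S=(A^*)^{-1}A=B^*B^{-1}$ is invertible, with $S\mathbf 1=\mathbf 1$ and $SD_\phi Q=D^*_\phi Q^*S$.

Taking $\phi=1$ gives $SQ=Q^*S$. So $Q$ is invertible, and cancelling it gives $SD_\phi=D_\phi^*S$. Hence $S(x,y)\ne0$ implies $F_y=F_x^*$, and each column of $S$ has at most one nonzero entry. As $S$ is invertible and $S\mathbf 1=\mathbf 1$, it is a permutation matrix. It gives the required relabelling. ∎

The second lemma shows that it is enough to be accurate half of the time.

**Lemma 3.** *Let $\kappa=(d+1)\big(4K!(d+1)\big)^d$, $n\ge2K!(d+1)$ and $\eta>0$. If $\Delta_{\{t\}}(\theta)\le\eta$ for at least $n/2$ times $t\in[n]$, then $\Delta_{[0,n]}(\theta)\le\kappa\eta$.*

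*Proof.* A single permutation $\tau$ attains the minimum at $s\ge n/(2K!)$ of these times. Let $\ell=\lfloor s/(d+1)\rfloor$, so that $\ell\ge n/(4K!(d+1))$. Taking every $\ell$th of the $s$ times gives $t_0,\dots,t_d$ at mutual distances at least $\ell$. For $P=T_{\tau x}-T_x^*$ and $t\in[0,n]$, Lagrange's formula gives
$$|P(t)|\le\sum_{i=0}^d|P(t_i)|\prod_{j\ne i}\frac{|t-t_j|}{|t_i-t_j|}\le(d+1)(n/\ell)^d\eta\le\kappa\eta.$$
The errors in $Q$ and $\gamma$ do not depend on time, and are at most $\eta$. ∎

## 3. Proof of Theorem 1

Fix $\varepsilon>0$. Say that $\theta$ is *wrong at time $t$* if $\Delta_{\{t\}}(\theta)>2\varepsilon$. Call $\theta$ *$n$-bad* if it is wrong at more than $n/2$ times in $[n]$. For large $n$, Lemma 3 shows that every $\theta$ with $\Delta_{[0,n]}(\theta)>2\kappa\varepsilon$ is $n$-bad. Since $\varepsilon$ is arbitrary, it suffices to prove the bound of Theorem 1 for all $n$-bad $\theta$.

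Inequalities between matrices are entrywise. Adding a scalar to a matrix means adding it to every entry.

### Step 1. Homogeneous data

Write $T_x^*=b_x^*+a_x^*$ with $a^*_x=T_x^*(0)$, and let $\mathcal B=\{b^*_x:x\in[K]\}$. The difference of two distinct elements of $\mathcal B$ is a nonconstant polynomial, so its absolute value tends to infinity.

Equip $E=\mathcal B\times\mathbb R$ with counting measure times Lebesgue measure. For $b\in\mathcal B$, $a\in\mathbb R\cup\{\infty\}$ and $\gamma\in\Gamma$, define a function on $E$ by
$$f_{b,a,\gamma}(b',z)=1_{\{b'=b\}}\,\gamma(z-a),\qquad\text{with }\gamma(z-\infty)=0.$$
It is zero if $a=\infty$. Otherwise it is a probability density, and by (H1) its law determines $(b,a,\gamma)$.

The process $V_t=(b^*_{X_t},\,a^*_{X_t}+Z_t^{X_t})$ is a homogeneous HMM on $E$. Its emission densities $f_x^*=f_{b_x^*,a_x^*,\gamma_x^*}$ are pairwise distinct by (H3). With $M^*(v)=\operatorname{diag}(f_x^*(v))_x\,Q^*$, the density of $V_1^n=(V_1,\dots,V_n)$ is
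$$q_n(v_1^n)=\pi^*M^*(v_1)\cdots M^*(v_n)\mathbf 1.$$

If $V_t=(b,z)$, then $Y_t=b(t)+z$. So for every $\theta\in\Theta$ we have the exact identity
$$L_n(\theta)=\pi\prod_{t=1}^nM_t^\theta(V_t)\,\mathbf 1,\qquad M_t^\theta(v)=\operatorname{diag}\Big(\sum_{b\in\mathcal B}f_{b,\;T_x(t)-b(t),\;\gamma_x}(v)\Big)_x\,Q.\tag{2}$$
For $\theta=\theta^*$, keeping only the term $b=b_x^*$ shows that $M_t^{\theta^*}\ge M^*$. Therefore
$$L_n(\theta^*)\ge q_n(V_1^n).\tag{3}$$

### Step 2. A gap on one window

A *frozen parameter* is a tuple $\xi=(k,Q,(b_x,a_x,\gamma_x)_{x\in[k]})$ with $k\le K$, $Q$ stochastic, $b_x\in\mathcal B$, $a_x\in\mathbb R\cup\{\infty\}$ and $\gamma_x\in\Gamma$. Put
$$M^\xi(v)=\operatorname{diag}\big(f_{b_x,a_x,\gamma_x}(v)\big)_x\,Q.$$
Regard $\mathbb R\cup\{\infty\}$ as the one-point compactification of $\mathbb R$. By (H1), the frozen parameters form a compact metrisable space, and $M^\xi(v)$ is uniformly bounded and continuous in $\xi$.

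Let $U$ be the open set of those $\xi$ for which $k=K$ and, after some relabelling, for all $x,x'$,
$$b_x=b_x^*,\qquad|a_x-a_x^*|<\varepsilon,\qquad\|\gamma_x-\gamma_x^*\|_\infty<\varepsilon,\qquad|Q(x,x')-Q^*(x,x')|<\varepsilon.$$
Set $r=2K-1$ and $\sigma=\min_{x,x'}Q^*(x,x')>0$. To absorb rounding errors we will use the probability density
$$h(b,z)=\frac1{2|\mathcal B|(1+|z|)^2}\qquad\text{on }E.$$

**Lemma 4.** *There are $c>0$ and $\delta_0\in(0,1]$ with the following property. Let $\xi\notin U$ and $\delta\in[0,\delta_0]$. Let $\mu$ and $\nu$ be probability vectors on $[k]$ and $[K]$, with $\nu\ge\sigma$. Then*
$$p(v_1^r)=\mu\prod_{i=1}^r(M^\xi+\delta h)(v_i)\,\mathbf 1\qquad\text{and}\qquad q(v_1^r)=\nu\prod_{i=1}^rM^*(v_i)\,\mathbf 1$$
*satisfy $\int_{E^r}\sqrt{pq}\le e^{-6rc}$.*

*Proof.* Consider $H=\int\sqrt{pq}$ on the compact set of such $(\xi,\mu,\nu,\delta)$, with $\delta\in[0,1]$. The integral over $(\mathcal B\times[-R,R])^r$ is continuous, by dominated convergence. The remaining integral tends to zero uniformly as $R\to\infty$, by Cauchy–Schwarz: indeed $\int p\le(1+K)^r$, and $q$ is at most the fixed integrable function $\mathbf 1^{\mathsf T}\prod_iM^*(v_i)\mathbf 1$. So $H$ is continuous. By compactness, it suffices to show that $H<1$ when $\delta=0$.

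In that case $\int p\le1=\int q$, so $\int(\sqrt p-\sqrt q)^2\le2-2H$. Suppose that $H\ge1$. Then $p=q$ almost everywhere.

Turn $(\mu,\xi)$ into an HMM by letting the states with $a_x=\infty$ emit an extra symbol outside $E$. On $E^r$, the law of its first $r$ observations has density $p=q$, which accounts for all the mass. Lemma 2 therefore applies. It gives $k=K$ and, after relabelling, $Q=Q^*$ and $f_{b_x,a_x,\gamma_x}=f_x^*$. Thus $(b_x,a_x,\gamma_x)=(b_x^*,a_x^*,\gamma_x^*)$ for all $x$, contradicting $\xi\notin U$. ∎

We now choose $\delta$. We have $h(V_t)^{-2}\le W_t:=4K^2(1+\max_x|a_x^*+Z_t^x|)^4$. The $W_t$ are i.i.d., and $\mathbb E\log(1+W_1)<\infty$ by (H2). By dominated convergence we can fix $\delta\in(0,\delta_0]$ with $K\delta\le c$ and $\mathbb E\log(1+\delta W_1)<c$. By the strong law, almost surely,
$$\prod_{t=1}^n\big(1+\delta h(V_t)^{-2}\big)\le e^{cn}\qquad\text{for all large }n.\tag{4}$$

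### Step 3. Rounding

Let $N\ge1/\varepsilon$ be an integer. By compactness, we can round each stochastic matrix $Q$ of size at most $K$ to a stochastic matrix $\bar Q$, and each $\gamma\in\Gamma$ to some $\bar\gamma\in\Gamma$, using finitely many values and with supremum error at most $1/N$. Round real numbers by
$$\bar a=\lfloor Na\rfloor/N\quad\text{if }|a|\le N,\qquad\bar a=\infty\quad\text{otherwise}.$$
Define $\bar M_t^\theta$ by rounding $Q$, $\gamma_x$ and $T_x(t)-b(t)$ in (2). These matrix-valued functions belong to a finite set that does not depend on $\theta$ or $t$. They have three properties.

**(a) The rounding error is small.** For $N$ large enough,
$$h(v)\,|M_t^\theta(v)-\bar M_t^\theta(v)|\le\delta^2\qquad\text{for all }\theta,t,v.$$

To see this, let $v=(b,z)$ and $a=T_x(t)-b(t)$. The $(x,x')$ entries of the two matrices are $\gamma_x(z-a)Q(x,x')$ and $\bar\gamma_x(z-\bar a)\bar Q(x,x')$. By (H1), the family $\Gamma$ is uniformly bounded, uniformly equicontinuous and uniformly small at infinity. If $|a|\le N$, the two entries are therefore uniformly close for large $N$, and $h\le1$. If $|a|>N$, the second entry is zero. Then either $|z|>N/2$ and $h(v)$ is small, or $|z-a|>N/2$ and the first entry is small. This proves (a).

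Fix such an $N$. Then
$$M_t^\theta\le\bar M_t^\theta+\delta^2/h\le(1+\delta h^{-2})(\bar M_t^\theta+\delta h).$$
Define
$$u_n^\theta(v_1^n)=\mathbf 1^{\mathsf T}\prod_{t=1}^n(\bar M_t^\theta+\delta h)(v_t)\,\mathbf 1.$$
By (2), (4) and $\pi\le\mathbf 1^{\mathsf T}$, almost surely, for all large $n$,
$$L_n(\theta)\le e^{cn}\,u_n^\theta(V_1^n)\qquad\text{for all }\theta\in\Theta.\tag{5}$$

**(b) There are boundedly many jumps.** For every $\theta$, we have $\bar M_{t+1}^\theta\ne\bar M_t^\theta$ for at most $J=2dK^2(2N^2+1)$ integers $t$.

Indeed, there are at most $K^2$ polynomials $T_x-b$. A jump requires a nonconstant one to take, somewhere in $[t,t+1]$, one of the $2N^2+1$ values $j/N$ with $|j|\le N^2$. It takes each value at no more than $d$ points, and each point lies in at most two such intervals.

The function $u_n^\theta$ is determined by the jump times and the values between them. Hence, as $\theta$ ranges over all of $\Theta$, **there are only $O(n^J)$ distinct functions $u_n^\theta$.**

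**(c) Late rounded matrices are frozen parameters.** There is an integer $t_0\ge1$ such that, for every $\theta$ and $t>t_0$, we have $\bar M_t^\theta=M^\xi$ for a frozen parameter $\xi$. If $\theta$ is wrong at time $t$, we can take $\xi\notin U$.

Choose $t_0$ so that $|b(t)-b'(t)|>2N$ for all $t>t_0$ and all distinct $b,b'\in\mathcal B$. For each $x$, at most one $b$ then satisfies $|T_x(t)-b(t)|\le N$. Call it $b_x$, choosing $b_x$ arbitrarily if there is none, and let $a_x$ be the rounding of $T_x(t)-b_x(t)$. All other terms of the sum in (2) round to zero, so $\xi=(k,\bar Q,(b_x,a_x,\bar\gamma_x)_x)$ satisfies $\bar M_t^\theta=M^\xi$.

If $\xi\in U$, then after relabelling $b_x=b_x^*$ and $a_x$ is finite, so
$$|T_x(t)-T_x^*(t)|\le1/N+|a_x-a_x^*|\le2\varepsilon.$$
The errors in $Q$ and $\gamma$ are at most $2\varepsilon$ in the same way. Thus $\theta$ is not wrong at time $t$, which proves (c).

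### Step 4. Multiplying the gaps

Let $\theta$ be $n$-bad, and put $\alpha_t=\int_{E^t}\sqrt{u_t^\theta q_t}$, with $\alpha_0=\sqrt k$. Splitting the matrix products at time $t$ and normalising the left factors gives
$$u_{t+s}^\theta=u_t^\theta\cdot\mu\prod_{i=t+1}^{t+s}(\bar M_i^\theta+\delta h)(v_i)\,\mathbf 1,\qquad q_{t+s}=q_t\cdot\nu\prod_{i=t+1}^{t+s}M^*(v_i)\,\mathbf 1.\tag{6}$$
Here $\mu$ and $\nu$ are probability vectors depending only on $v_1^t$. Points where $q_t=0$ contribute nothing to $\alpha_{t+s}$ and can be ignored. For $t\ge1$ we have $\nu\ge\sigma$, because $M^*(v_t)$ ends with the factor $Q^*$, which makes $\nu$ an average of the rows of $Q^*$.

Take $s=1$ in (6), integrate first over $v_{t+1}$, and apply Cauchy–Schwarz. The row sums of $\int_E(\bar M_{t+1}^\theta+\delta h)$ are always at most $2K$. By (c), they are at most $1+K\delta\le e^c$ when $t\ge t_0$. Hence
$$\alpha_{t+1}\le\sqrt{2K}\,\alpha_t\quad(t\ge0),\qquad\alpha_{t+1}\le e^c\alpha_t\quad(t\ge t_0).\tag{7}$$

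Cut $\{t_0+1,\dots,n\}$ into consecutive windows of length $r$, leaving a remainder shorter than $r$. Call a window *useful* if $\bar M_i^\theta$ is constant on it and $\theta$ is wrong at one of its times. By (c), the constant value is then $M^\xi$ for some $\xi\notin U$. For a useful window $\{t+1,\dots,t+r\}$, equation (6) with $s=r$ and Lemma 4 therefore give
$$\alpha_{t+r}\le e^{-6rc}\alpha_t.\tag{8}$$

Since $\theta$ is $n$-bad, (b) leaves at least $(n/2-t_0-r)/r-J$ useful windows. Apply (8) on these windows and (7) at all other times. This gives
$$\alpha_n\le Ce^{cn}e^{-3cn}=Ce^{-2cn},$$
where $C$ depends on neither $n$ nor $\theta$. As $q_n$ is the density of $V_1^n$, Markov's inequality applied to $\sqrt{u_n^\theta/q_n}$ yields
$$\mathbb P\big(u_n^\theta(V_1^n)>e^{-2cn}q_n(V_1^n)\big)\le e^{cn}\alpha_n\le Ce^{-cn}.$$

By (b), the $n$-bad parameters give only $O(n^J)$ distinct events of this form. Since $\sum_n n^Je^{-cn}<\infty$, the Borel–Cantelli lemma shows that almost surely none of them occurs for large $n$. Combining this with (5) and (3), almost surely, for all large $n$ and all $n$-bad $\theta$,
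$$L_n(\theta)\le e^{cn}u_n^\theta(V_1^n)\le e^{-cn}q_n(V_1^n)\le e^{-cn}L_n(\theta^*).$$
This proves Theorem 1. ∎

## 4. Deduction of Theorem A

Assume the hypotheses of Theorem A.

**(H1).** For $u,v>0$ we have $|u-v|\le\max(u,v)\,|\log u-\log v|$. So (Amax) and (Areg) give
$$|\gamma(z+\eta)-\gamma(z)|\le g(0)\,\Lambda(|z|)\,\omega(|\eta|).$$
Thus $\Gamma$ is equicontinuous at every point. By (Amax), it is also uniformly bounded and uniformly small at infinity. By the Arzelà–Ascoli theorem it is relatively compact in $C_0(\mathbb R)$. It is closed there because it is compact for pointwise convergence.

By (Amin) and (Acentering), each member of $\Gamma$ has $0$ as its unique median. Hence $\gamma'=\gamma(\cdot-a)$ forces $a=0$.

**(H2).** By (Amin), $1\ge\int_{-s}^s\gamma\ge2s\,m(s)$, so $\log s\le|\log m(s)|$ for $s\ge1$. Take $s=1+Z^{\max}$ and apply (Aint) with $M=1$.

**(H3).** This is immediate from (Aerg) and (Aid).

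The maximum likelihood estimator satisfies $L_n(\hat\theta_n)\ge L_n(\theta^*)>0$. Theorem 1, applied with $\varepsilon=1,\frac12,\frac13,\dots$, gives $\Delta_{[0,n]}(\hat\theta_n)\to0$ almost surely. In particular, $\hat\theta_n$ eventually has $K$ states. Relabel them by a permutation attaining the minimum in $\Delta_{[0,n]}(\hat\theta_n)$. All three conclusions of Theorem A follow, and the densities converge uniformly. ∎
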